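# Finite-sample conditional inference for multi-omics survival data with unrestricted nuisance layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Does one omics layer carry prognostic information that the other layers do not? When all layers are high-dimensional, existing tests need accurate nuisance estimates or a known or parametric covariate law. We show that one structural assumption suffices: the dependence between the tested layer and the other layers has rank at most $K$. This covers shared latent factors with unknown loadings and shared latent subtypes with arbitrary distributions. We construct a test that has level $\alpha$ for every sample size and all dimensions, with no condition on sparsity, moments, factor strength or the outcome model. The main tool is the Borsuk–Ulam theorem. In a Cox model with isotropic Gaussian idiosyncratic errors, the test attains the optimal detection rate without estimating the nuisance hazard. With any consistent estimate, it attains the exact asymptotic power envelope of tests that know the covariate law and the nuisance hazard. We also determine exactly which alternatives are testable, and how weak the shared factors can be.

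## 1 Introduction

Multi-omics studies measure several molecular layers on the same patients. The layers are driven by common biological processes, so each can predict survival merely by reflecting the others. The relevant question is whether a layer matters conditionally on the rest.

Zhang, Hao, Qu and Sun (2025) ask this question for the TCGA breast cancer data. There, 16,901 long non-coding RNAs are tested given 19,962 protein-coding genes, using 1,111 patients. Building on Fang, Ning and Liu (2017) and Li and Li (2022), they apply a decorrelated Cox score test to the estimated factors of the tested layer. Their theory requires pervasive factors, sparse nuisance coefficients and a sparse projection of the factors on the nuisance layer. That projection is typically dense when the layers share pervasive factors. Moreover, their noncentrality parameter vanishes for effects orthogonal to the loadings.

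Other approaches have related restrictions. Quadratic score tests detect dense effects, but need a sparse nuisance (Chen, Li and Chen, 2023; Yang, Guo and Zhu, 2022) or a low-dimensional one (Zhong and Chen, 2011; Liu, Zhou and Xu, 2026). Jin, Wu and Li (2026) assess modalities within generalized linear models. Algorithm-agnostic tests need sufficiently fast regression rates (Lundborg et al., 2024; Kook and Lundborg, 2024).

Finite-sample tests exist when the conditional covariate law is known (Candès et al., 2018) or has a usable sufficient statistic (Lin et al., 2025). They also exist in linear models with fewer covariates than observations (Lei and Bickel, 2021; Wen, Wang and Wang, 2022). Some assumption is unavoidable, since conditional independence is untestable in general (Shah and Peters, 2020).

We show that the assumption behind multi-omics integration, that layers share only a few latent components, is by itself enough. There are three main results.

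1. **Validity** (Theorem 1). If the dependence between layers has rank at most $K$, our test has level $\alpha$ in finite samples. The nuisance layers and their effect on the outcome are arbitrary.
2. **Efficiency** (Theorems 2 and 3). We derive the limiting power under moment conditions. In a Gaussian Cox benchmark, it matches the envelope, constant included, of all valid tests that know the covariate law and the nuisance hazard.
3. **Limits** (Theorem 4). An alternative is testable if and only if adding the outcome to the nuisance layers raises the rank above $K$. For a layer of dimension $p$, the critical strength of the shared factors is $\sqrt p/n$, far below the pervasive order $p$.

Several ingredients are borrowed. Cancelling latent factors by a linear combination underlies the generalized independent noise condition of Xie et al. (2020). Rank restrictions for latent classes appear in Kasahara and Shimotsu (2014). We treat an unknown combination by test inversion (Anderson and Rubin, 1949; Imbens and Rosenbaum, 2005) over a confidence set (Berger and Boos, 1994). We learn test directions on separate data, as in Lundborg et al. (2024), and combine stages as in Lehmacher and Wassmer (1999). The new step is to show that any $K+1$ learned directions yield a *bounded* feature with conditional mean *exactly* zero. The argument is modelled on the ham sandwich theorem (Stone and Tukey, 1942). It replaces the estimation of an infinite-dimensional nuisance by a search in dimension $K+2$.

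We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm and $A^+$ for the pseudoinverse. The standard normal distribution function is $\Phi$, with $\bar\Phi=1-\Phi$ and $\bar\Phi(z_\alpha)=\alpha$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide constants that do not depend on $n$.

Section 2 gives the model, Section 3 the test and Section 4 its properties. Section 5 discusses limitations. All proofs are in the Supplementary Materials at the end.

## 2 Finite-rank multi-omics model

Let $T$ and $C$ be the survival and censoring times. The outcome is $O=(Y,\delta)$, where $Y=\min(T,C)$ and $\delta=\mathbb I(T\le C)$. Let $X\in\mathbb R^p$ be the tested layer. Let $Z$, with values in any standard Borel space, collect all other layers and clinical variables. From $n$ independent copies of $(O,X,Z)$ we test

$$H_0:\quad O\perp\!\!\!\perp X\mid Z. \tag{2.1}$$

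For power calculations we use the Cox model with cumulative hazard

$$\Lambda(t\mid X,Z)=\Lambda(t\mid Z)\exp(X^\top\beta), \tag{2.2}$$

where $\Lambda(\cdot\mid Z)$ is continuous and otherwise arbitrary. This includes the usual Cox model with dense nuisance coefficients. If $C\perp\!\!\!\perp(T,X)\mid Z$, then $\beta=0$ implies (2.1).

**Definition 1.** For a random element $\Xi$, write $\operatorname{rk}(X\mid\Xi)\le K$ if the following holds for some $K_1+K_2\le K$. There are a subspace $\mathcal A\subset\mathbb R^p$ of dimension $K_1$ and finite signed measures $\pi_0,\dots,\pi_{K_2}$ such that, given $\Xi$, the conditional law of the projection of $X$ onto $\mathcal A^\perp$ lies almost surely in the linear span of $\pi_0,\dots,\pi_{K_2}$.

The condition $\operatorname{rk}(X\mid Z)\le K$ covers the following cases and their combinations.

**Case 1 (shared factors).** Let $X=Bf+U$, with $f\in\mathbb R^K$ and $U\perp\!\!\!\perp Z$. This is the structure used in integrative factor analysis (Lock et al., 2013; Argelaguet et al., 2018). Layer-specific factors are part of $U$, whose law is arbitrary. Here $K_2=0$.

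**Case 2 (shared subtypes).** Let $X$ and $Z$ be independent given a latent label with $K+1$ values. The subtype-specific laws may be discrete or heavy-tailed, and may differ in any way. Here $K_1=0$. More generally, it suffices that $X$ and $Z$ have at most $K$ nonzero nonlinear canonical correlations.

Define the classes of laws

$$\mathcal H_K=\{P:\ \operatorname{rk}(X\mid Z)\le K\text{ and (2.1) holds}\},\qquad \mathcal N_K=\{P:\ \operatorname{rk}(X\mid O,Z)\le K\}.$$

Then $\mathcal H_K\subset\mathcal N_K$. The larger class also allows the shared factors or subtypes to act directly on survival and censoring. Validity over $\mathcal N_K$ therefore protects against this hidden confounding as well.

## 3 Rank-adjusted test procedure

### 3.1 Rank-adjusted score test

Let $K\ge1$. The test uses proxies $W=w(Z)\in\mathbb R^K$ for the shared components and an outcome score $g=g(O,Z)\in\mathbb R$. Fix an integer $m\ge2$ and a tolerance $0<\eta\le\alpha/(6m)$.

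Split the sample into a set $I_0$ of size $\lceil\sqrt n\rceil$ and blocks $I_1,\dots,I_m$ of size $N=\lfloor(n-|I_0|)/m\rfloor$. If $N<2$, do not reject. For an index set $I$, let $e^I$ be the least squares residual of $g_i$ on $(1,W_i)$, $i\in I$. For $k=2,\dots,m$, carry out three steps.

*Step 1: learn $K+1$ directions.* With $J=I_1\cup\dots\cup I_{k-1}$, set

$$\hat A=\frac1{|J|}\sum_{i\in J}X_i(W_i-\bar W_J)^\top,\qquad \hat\theta=\frac1{|J|}\sum_{i\in J}X_ie_i^J. \tag{3.1}$$

*Step 2: form clipped features.* For $a=(a_1,a_2,a_3)\in\mathbb R^K\times\mathbb R\times\mathbb R$, let

$$r_a(x)=x^\top(\hat Aa_1+\hat\theta a_2)+a_3,\qquad s_a=N^{1/3}\Big\{\frac1{|I_0|}\sum_{i\in I_0}r_a(X_i)^2\Big\}^{1/2}.$$

Let $h_a(x)$ be $r_a(x)$ clipped to $[-s_a,s_a]$.

*Step 3: test on block $I_k$.* Write $e=e^{I_k}$ and $\mathbf h_a=(h_{a,i})=(h_a(X_i))_{i\in I_k}$. Let $H$ be the hat matrix of $(1,W_i)$, $i\in I_k$. Retain the features that appear unrelated to the proxies:

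$$\mathcal C_k=\Big\{a:\ \|a\|=1,\ a_2\ge0,\ \|H\mathbf h_a\|\le\eta^{-1/2}\Big(\sum_iH_{ii}h_{a,i}^2\Big)^{1/2}+\eta^{-1}s_a\max_iH_{ii}^{1/2}\Big\}.$$

Take the least significant of their studentized scores:

$$T_k=\inf_{a\in\mathcal C_k}\frac{\sum_ie_ih_{a,i}-2\eta^{-1}s_a\max_i|e_i|}{(\sum_ie_i^2h_{a,i}^2)^{1/2}}. \tag{3.2}$$

A ratio with zero denominator is read as $-\infty$. The set $\mathcal C_k$ is nonempty, because the odd map $a\mapsto H\mathbf h_a$ has a zero on the sphere by the Borsuk–Ulam theorem.

Finally, reject $H_0$ when

$$S_n=\Big\{\frac2{m(m-1)}\Big\}^{1/2}\sum_{k=2}^m\sqrt{k-1}\,T_k\ >\ z_{\alpha-3m\eta}. \tag{3.3}$$

### 3.2 Permutation calibration

In Case 1, the clipping and the correction term in (3.2) can be dropped. Let $\mathbf r_a$ be the vector $(r_a(X_i))_{i\in I_k}$ minus its mean, and let

$$\mathcal C_k^\circ=\big\{(a_1,a_2)\ne0:\ a_2\ge0,\ \eta(N-1)\|H\mathbf r_a\|^2\le K\|\mathbf r_a\|^2\big\}.$$

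Draw independent uniform permutation matrices $P_1,\dots,P_R$, afresh for each block, and set

$$p_k=\frac{1+\#\{j:\ e^\top P_j\mathbf r_a\ge e^\top\mathbf r_a\text{ for some }a\in\mathcal C_k^\circ\}}{R+1}.$$

The *permutation version* uses $T_k=\Phi^{-1}(1-p_k)$ in (3.3). If $\mathcal C_k^\circ$ meets $\{a_2=0\}$, then $p_k=1$. Otherwise its slice $\{a_2=1\}$ is an ellipsoid, so each comparison has a closed form.

### 3.3 Pilot estimation

The functions $w$ and $g$ may be learned from an independent pilot sample, on which we condition throughout. Natural proxies are estimated shared factor scores or subtype probabilities. Natural scores are $g=\delta$ and estimates of the martingale residual

$$M_0=\delta-\Lambda(Y\mid Z).$$

Poor choices can reduce power but cannot invalidate the test.

## 4 Theoretical properties

The next two assumptions are used only for asymptotic results. There, $K$ and $m$ are fixed, $R\to\infty$, and everything else except $\alpha$ may depend on $n$.

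Standardize the proxies so that $EW=0$ and $\operatorname{Cov}(W)=I_K$. Let $\varepsilon$ be the population residual of $g$ on $(1,W)$, scaled to unit variance. Define

$$A=\operatorname{Cov}(X,W),\qquad F=A^+(X-EX),\qquad V=(I-AA^+)(X-EX),$$

$$\Psi=\operatorname{Cov}(V),\qquad\Omega=\operatorname{Cov}(V\varepsilon),\qquad\theta=E(V\varepsilon),\qquad d=E(F\varepsilon).$$

Thus $\theta$ is the association between the layer and the outcome outside the shared directions. Put $\mu=\lambda_{\min}(A^\top A)$ and $\nu^2=E\|F\|^2$.

**Assumption 1 (Moments).** The standardizations above exist, $E\|W\|^8+E\varepsilon^8\lesssim1$, and $E\{v^\top(X-EX)\}^4\lesssim\{\operatorname{Var}(v^\top X)\}^2<\infty$ uniformly in $v$.

**Assumption 2 (Detectable shared components).** We have $\mu>0$, $\Psi\ne0$, $n^{-1/24}=o(\eta)$ and

$$\varrho_n:=\frac{\nu}{\sqrt n}+\frac{\|\Psi\|_F}{n\mu}=o(\sqrt\eta).$$

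### 4.1 Finite-sample level

**Lemma 1.** *Suppose that $\operatorname{rk}(X\mid\Xi)\le K$. Fix any $\hat A$ and $\hat\theta$, and any continuous even function $a\mapsto s_a\ge0$. Then some unit vector $a^*$ with $a_2^*\ge0$ satisfies $E\{h_{a^*}(X)\mid\Xi\}=0$ almost surely.*

When means exist, linear algebra gives an unclipped feature with conditional mean zero. That is not enough, because a mean cannot be tested without control of the tails (Bahadur and Savage, 1956), and clipping the feature destroys its centering. Lemma 1 provides boundedness and centering together.

**Theorem 1.** *For all $n$, $p$, $w$ and $g$,*

$$\sup_{P\in\mathcal N_K}P(S_n>z_{\alpha-3m\eta})\le\alpha.$$

*The permutation version satisfies the same bound over the laws in $\mathcal N_K$ with $K_2=0$. Both statements remain true if (3.1) is replaced by arbitrary functions of the pilot sample and the earlier blocks.*

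If $K$ is replaced by a pilot estimate $\hat K$, the level is therefore at most $\alpha+P(\hat K<K)$.

### 4.2 Power analysis

The following theorem requires neither the Cox model nor the rank condition.

**Theorem 2.** *Suppose that Assumptions 1 and 2 hold.*

*(i) If $\|d\|=O(1)$ and $\eta n\|\theta\|^2/\|\Psi\|_F\to\infty$, the power tends to one.*

*(ii) Suppose that $\|d\|=o(\sqrt\eta)$ and*

$$\|\Psi\|=o(\|\Psi\|_F),\qquad\|\Omega\|_F\gtrsim\|\Psi\|_F. \tag{4.1}$$

*If $n\|\theta\|^2/(\sqrt2\|\Omega\|_F)\to\Delta\in[0,\infty)$, then $S_n\xrightarrow{d}N(\Delta\sqrt{1-1/m},\,1)$.*

*For the permutation version, (i) holds as stated, and (ii) holds if also $\|\Omega-\Psi\|_F=o(\|\Psi\|_F)$.*

We now express these conditions in terms of $\beta$.

**Assumption 3 (Gaussian Cox model).**

- The layer is $X=Bf+U$, where $B\in\mathbb R^{p\times K}$ and $U\sim N(0,\Sigma)$ is independent of $(f,Z)$. Also $Ef=0$, $\operatorname{Cov}(f)=I_K$ and $E\|f\|^4\lesssim1$.
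- Given $(X,Z,f)$, the time $T$ follows (2.2), and $C<\infty$ is independent of $T$ with a law depending only on $Z$.
- We have $E\|W\|^8\lesssim1$, and the singular values of $\operatorname{Cov}(f,W)$ are bounded away from zero.
- The factor strength $\mu_B=\lambda_{\min}(B^\top B)$ satisfies $n\mu_B/\|\Sigma\|_F\to\infty$.

The proxies need only be correlated with the factors. They need not estimate them consistently. Write $\Pi=I-BB^+$ and $\Lambda_C=\Lambda(C\mid Z)e^{X^\top\beta}$.

**Corollary 1 (No nuisance estimation).** *Under Assumption 3, take $g=\delta$ and a fixed $\eta$. Suppose that $E(\Lambda_Ce^{-\Lambda_C})\gtrsim1$, and that either $\|B^+\Sigma\beta\|\lesssim1$ or $\mu_B\gtrsim\|\Sigma\|$. Then both versions have power tending to one whenever*

$$n\|\Pi\Sigma\beta\|^2/\|\Sigma\|_F\to\infty.$$

The condition on $\Lambda_C$ says that the event indicator is not almost determined by the covariates and the censoring time.

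Strong layer-specific factors inflate $\|\Sigma\|_F$, but shrinkage removes this effect. Suppose that $\Sigma=B'B'^\top+\Sigma'$, where $B'$ has a fixed number of columns and $\|\Sigma'\|\lesssim1$. Suppose also that all singular values of $(B,B')$ are of order $\sqrt p$. Let $\mathsf P$ project onto the column space of $(B,B')$, and decompose

$$\Sigma\beta=Bc+B'\gamma+\beta_\perp,\qquad\mathsf P\beta_\perp=0.$$

**Corollary 2 (Factor and idiosyncratic effects).** *In this setting, let Assumption 3 hold and $E(\Lambda_Ce^{-\Lambda_C})\gtrsim1$. Let $\hat{\mathsf P}$ be a pilot orthogonal projection with $\|\hat{\mathsf P}-\mathsf P\|\lesssim p^{-1/4}$. Apply either test of Corollary 1 to $\{I-(1-p^{-1/4})\hat{\mathsf P}\}X$. Its power tends to one whenever*

$$n\|\gamma\|^2+n\|\beta_\perp\|^2/\sqrt p\to\infty.$$

Principal components from $n_0\gg\sqrt p$ pilot observations give such a projection with probability tending to one. Since $\gamma=B'^\top\beta+O(\|\beta\|/\sqrt p)$, the test keeps the parametric rate of Zhang et al. (2025) for layer-specific factors. It also detects effects orthogonal to all loadings.

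A good nuisance estimate gives a second route to validity. This route allows the rank condition to fail and the censoring to depend on $X$.

**Corollary 3 (Robustness).** *Suppose that (2.2) holds with $\beta=0$, that $T\perp\!\!\!\perp C\mid(X,Z)$, and that $P(\delta=1)\gtrsim1$. Let Assumptions 1 and 2 and (4.1) hold, and put $b_n^2=E(g-M_0)^2$. If $\nu b_n=o(\sqrt\eta)$ and $nb_n^2\|\Psi\|=o(\|\Psi\|_F)$, then $S_n\xrightarrow{d}N(0,1)$.*

### 4.3 Optimality

Take $\Sigma=I_p$ and the alternatives $\mathcal B_n=\{\beta:B^\top\beta=0,\ \|\beta\|=\rho_n\}$. The law of $(O,Z)$ is the same for all $\beta\in\mathcal B_n$. Write $\bar\delta=P(\delta=1)$ under this law.

**Theorem 3.** *Suppose that Assumption 3 holds with $\Sigma=I_p$, that $p\to\infty$, $p=o(n^2)$ and $\bar\delta\gtrsim1$, and that*

$$n\bar\delta\rho_n^2/\sqrt{2p}\to\Delta\in[0,\infty).$$

*(i) Let $\psi_n$ have level $\alpha$ under every law that satisfies (2.1) and has the true distribution of $(X,Z)$. The test may depend on that distribution, on $\Lambda(\cdot\mid Z)$, on the censoring law and on $\rho_n$. Then*

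$$\limsup_{n\to\infty}\inf_{\beta\in\mathcal B_n}E_\beta\psi_n\le\Phi(\Delta-z_\alpha).$$

*(ii) Suppose that $Eg^8\lesssim1$ and $E(g-M_0)^2\to0$, and let $\eta\to0$ sufficiently slowly. Then, uniformly over $\mathcal B_n$, the power of both versions of our test tends to*

$$\Phi\big(\Delta\sqrt{1-1/m}-z_\alpha\big).$$

By a diagonal argument, the envelope is attained when $m\to\infty$ slowly. A pilot sample of size $o(n)$ does not affect the comparison, and no convergence rate is required of $g$. Part (i) applies to every conditional randomization test that uses the true covariate law. It also shows that the rate $\rho_n^2\asymp\sqrt p/n$ of Corollary 1 is optimal.

The last theorem describes what can be tested at all.

**Theorem 4.** *(i) Fix a law $P$ under which $Z$ has no atoms. If $P\in\mathcal N_K$, every test of level $\alpha$ over $\mathcal H_K$ has power at most $\alpha$ at $P$, for every $n$. If $P\notin\mathcal N_K$, there are tests of level $\alpha$ over $\mathcal N_K$ whose power at $P$ tends to one.*

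*(ii) Consider the model in the first two items of Assumption 3, with $K=1$, $p\ge2$, $\Sigma=I_p$ and $Z=f$ uniform on $[-\sqrt3,\sqrt3]$. Let $\beta_n\ne0$ be arbitrary. If $n\mu_n/\sqrt p\to0$, all tests $\psi_n$ of level $\alpha$ over $\mathcal H_1$ satisfy*

$$\limsup_{n\to\infty}\ \inf_{B\perp\beta_n,\ \|B\|^2=\mu_n}E_{B,\beta_n}\psi_n\le\alpha.$$

When $K\ge p$, every law belongs to $\mathcal N_K$, and part (i) reduces to a hardness result of the type proved by Shah and Peters (2020).

Under Assumption 3, $\Pi\Sigma\beta=0$ makes $\Pi X$ independent of $(O,Z)$. For atomless $Z$, the effects that Corollary 1 projects away are therefore invisible to every valid test.

Part (ii) shows that the factor strength in Assumption 3 has the right order. Below $\sqrt p/n$, even arbitrarily large effects cannot be detected uniformly. Above it, Theorem 3 gives full efficiency.

## 5 Discussion

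Finite-rank dependence between layers makes conditional significance testable in finite samples, whatever the nuisance layers do to the outcome. In the Gaussian Cox benchmark, this guarantee has no first-order cost in power.

The method has three main limitations.

- **The rank must be specified correctly.** Understating it voids Theorem 1. Overstating it can remove all power, because every law in Assumption 3 lies in $\mathcal N_{K+1}$ (take $\mathcal A=\operatorname{span}(B,\Sigma\beta)$). By Theorem 4, no method can avoid this.
- **The finite-sample null concerns the observed outcome.** Censoring that depends on the non-shared part of $X$ is covered only asymptotically, by Corollary 3.
- **The correction in (3.2) is crude.** It is very conservative at realistic sample sizes. The permutation version has no such term and is the one to use in Case 1. We have not studied either version numerically.

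Sharper calibration for subtype models and a power theory for growing $K$ remain open.

## Supplementary Materials

### S1 Proofs of Lemma 1 and Theorem 1

The Borsuk–Ulam theorem states that a continuous odd map from the unit sphere of $\mathbb R^{j+1}$ to $\mathbb R^j$ has a zero (Matoušek, 2003, Theorem 2.1.1).

**Proof of Lemma 1.** The subspace $\mathcal E=\{a:\hat Aa_1+\hat\theta a_2\in\mathcal A^\perp\}$ has dimension at least $K+2-K_1\ge K_2+2$. For $a\in\mathcal E$, the value $h_a(x)$ depends only on the projection of $x$ onto $\mathcal A^\perp$. On the unit sphere of $\mathcal E$, consider

$$a\mapsto\Big(\int h_a\,d\pi_0,\ \dots,\ \int h_a\,d\pi_{K_2}\Big)\in\mathbb R^{K_2+1}.$$

This map is odd, and it is continuous by bounded convergence. Hence it has a zero $a^*$. Then $h_{a^*}$ integrates to zero against every measure in the span of the $\pi_j$. Replace $a^*$ by $-a^*$ if $a_2^*<0$. ∎

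**Lemma S1.** *Let $x_i$ be independent with $Ex_i=0$ and $|x_i|\le\tau$. Put $v=\sum Ex_i^2$ and $\hat v=\sum x_i^2$. Then $E(\sqrt{\hat v}-\sqrt v)^2\le\tau^2$. Moreover, for all real $t$,*

$$P\Big(\sum x_i-2\tau/\eta>t\sqrt{\hat v}\Big)\le\bar\Phi(t)+\eta.$$

*Proof.* We may assume $v>0$. The first claim follows from $|\sqrt{\hat v}-\sqrt v|\le|\hat v-v|/\sqrt v$ and $\operatorname{Var}(\hat v)\le\tau^2v$.

By Goldstein (2010), the $L^1$-Wasserstein distance between $\sum x_i/\sqrt v$ and $N(0,1)$ is at most $\sum E|x_i|^3/v^{3/2}\le\tau/\sqrt v$. On an extended probability space there is thus $\xi\sim N(0,1)$ with $E|\sum x_i-\sqrt v\,\xi|\le\tau$. The first claim and Cauchy–Schwarz give $E|\sum x_i-\sqrt{\hat v}\,\xi|\le2\tau$. Markov's inequality finishes the proof. ∎

**Proof of Theorem 1.** Fix everything observed before block $k$, including $I_0$. Take $a^*$ from Lemma 1 with $\Xi=(O,Z)$. Condition further on $(O_i,Z_i)_{i\in I_k}$, which fixes $e$ and $H$. The variables $h_i=h_{a^*}(X_i)$ are then independent, centered and bounded by $s_{a^*}$.

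Put $\omega^2=\sum H_{ii}Eh_i^2=E\|H\mathbf h_{a^*}\|^2$. Apply Markov's inequality, and the first claim of Lemma S1 with $x_i=H_{ii}^{1/2}h_i$. Each of the inequalities

$$\|H\mathbf h_{a^*}\|\le\eta^{-1/2}\omega,\qquad\omega\le\Big(\sum H_{ii}h_i^2\Big)^{1/2}+\eta^{-1/2}s_{a^*}\max_iH_{ii}^{1/2}$$

then fails with probability at most $\eta$. Hence $P(a^*\notin\mathcal C_k)\le2\eta$. The second claim of Lemma S1, with $x_i=e_ih_i$, now gives

$$P(T_k>t\mid\text{past})\le\bar\Phi(t)+3\eta\qquad\text{for all }t. \tag{S.1}$$

For the permutation version, choose $(a_1^*,a_2^*)\ne0$ with $a_2^*\ge0$ and $\hat Aa_1^*+\hat\theta a_2^*\in\mathcal A^\perp$. Since $K_2=0$, the vector $\mathbf r_{a^*}$ is exchangeable and independent of $(e,H)$. Given $H$ and the unordered entries of $\mathbf r_{a^*}$, the mean of $\|H\mathbf r_{a^*}\|^2$ is at most $K\|\mathbf r_{a^*}\|^2/(N-1)$. So $P(a^*\notin\mathcal C_k^\circ)\le\eta$. When $a^*\in\mathcal C_k^\circ$, the value $p_k$ is at least the valid Monte Carlo permutation p-value computed at $a^*$. Thus (S.1) holds again.

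Let $\xi\sim N(0,1)$. Integrating (S.1) over level sets gives $E\{q(T_k)\mid\text{past}\}\le Eq(\xi)+3\eta$ for every nondecreasing $q$ with values in $[0,1]$. Replace $T_m,T_{m-1},\dots,T_2$ in turn by independent standard normal variables. Each replacement lowers the rejection probability by at most $3\eta$. The squared weights in (3.3) sum to one, so

$$P(S_n>t)\le\bar\Phi(t)+3(m-1)\eta.$$

Take $t=z_{\alpha-3m\eta}$. The form of (3.1) was never used. ∎

### S2 Proof of Theorem 2

The constraints and ratios defining $T_k$ are invariant under positive scaling of $a$. The test is therefore unchanged by the standardizations of Section 4, and by translating or positively rescaling $X$. Assume $g=\varepsilon$, $EX=0$ and $\|\Psi\|_F=1$, and put $D_n=n\|\theta\|^2$. By construction,

$$X=AF+V,\qquad A^\top V=0,\qquad E(FW^\top)=I_K,\qquad E(VW^\top)=0.$$

In particular $\nu\ge1$, so $\varrho_n\ge n^{-1/2}$.

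Assumption 1 and Minkowski's inequality give $E\|LX\|^4\lesssim(E\|LX\|^2)^2$ for every matrix $L$. On each block or union of blocks, $e_i=\varepsilon_i-(1,W_i^\top)\hat\gamma$ with $\hat\gamma=O_p(n^{-1/2})$. Fix $k$. We discard events of vanishing probability without further comment.

**Step 1: the learned directions.** For $\chi\in\{1,W_1,\dots,W_K,\varepsilon\}$, where $W_j$ here denotes a coordinate of $W$, let $\zeta_\chi$ be the average of $V\chi$ over $J$ minus its expectation. Cauchy–Schwarz gives $\operatorname{Cov}(V\chi)\preceq c\Psi$ for a constant $c$. Consequently

$$\|\Psi^{1/2}\theta\|^2\le\frac{\|\Psi\|D_n}n,\qquad\|\Psi^{1/2}\zeta_\chi\|=O_p(n^{-1/2}),\qquad\theta^\top\zeta_\chi=O_p\Big(\frac{\sqrt{\|\Psi\|D_n}}n\Big). \tag{S.2}$$

Substituting $X_i=AF_i+V_i$ in (3.1) gives $\hat A=A\hat G+\hat E$ and $\hat\theta=A\hat d+\hat v$, where

$$\hat G=I_K+O_p(\varrho_n),\qquad\hat d=d+O_p(\varrho_n),\qquad A^\top\hat E=0,\qquad A^\top\hat v=0.$$

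The $j$th column of $\hat E$ is $\zeta_{W_j}-(\bar W_J)_j\zeta_1$. Define

$$\ell=\hat\theta-\hat A\hat G^{-1}\hat d=\hat v-\hat E\hat G^{-1}\hat d=\theta+\zeta_\varepsilon+\sum_{\chi\ne\varepsilon}c_\chi\zeta_\chi,$$

where $c_\chi=O_p(\|d\|+\varrho_n)$. Put $\sigma^2=\ell^\top\Psi\ell$. Since $\|d\|=O(1)$ in both parts, (S.2) gives

$$n\ell^\top\theta=D_n+O_p\big(\sqrt{\|\Psi\|D_n}\big),\qquad n\sigma^2=O_p(1+D_n). \tag{S.3}$$

In part (ii) we claim in addition that

$$|J|\,\ell^\top L\ell=\operatorname{tr}(L\Omega)+o_p(1)\qquad\text{for }L\in\{\Psi,\Omega\}. \tag{S.4}$$

There $D_n=O(1)$, $\|\Psi\|\to0$ and $d\to0$. Hence $\|\Psi^{1/2}(\ell-\zeta_\varepsilon)\|=o_p(n^{-1/2})$, and we may replace $\ell$ by $\zeta_\varepsilon$. With $y_i=V_i\varepsilon_i-\theta$,

$$|J|\,\zeta_\varepsilon^\top L\zeta_\varepsilon=\frac1{|J|}\sum_iy_i^\top Ly_i+\frac1{|J|}\sum_{i\ne j}y_i^\top Ly_j.$$

The second term is centered, with variance at most $2\|L\|^2\|\Omega\|_F^2\to0$. The summands of the first have mean $\operatorname{tr}(L\Omega)$. They are bounded in $L^{4/3}$ by Hölder's inequality, because $E\varepsilon^8\lesssim1$ and $E(V^\top LV)^2\lesssim\{\operatorname{tr}(L\Psi)\}^2\lesssim1$. The weak law of large numbers proves (S.4).

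It follows that $\sigma>0$. In part (i), use $\sigma\ge\ell^\top\theta$ and (S.3). In part (ii), use $\Omega\preceq c\Psi$ and (S.4). Define

$$u=\ell^\top X/\sigma=\ell^\top V/\sigma,\qquad\tilde F=(\hat G^\top A^\top A)^{-1}\hat A^\top X=F+(A^\top A)^{-1}\hat G^{-\top}\hat E^\top V.$$

From now on, expectations are conditional on the training blocks. We have

$$Eu=0,\qquad Eu^2=1,\qquad E(uW)=0,\qquad E\tilde F=0,\qquad E(\tilde FW^\top)=I_K.$$

By (S.2),

$$(E\|\tilde F\|^2)^{1/2}=O_p(\sqrt n\varrho_n),\qquad\|E(\tilde F\varepsilon)\|\le\|d\|+O_p(\sqrt{D_n}\,\varrho_n). \tag{S.5}$$

After an invertible linear change of parameters, the features with $a\ne0$ and $a_2\ge0$ are

$$r=\lambda u+t_0+t_1^\top\tilde F,\qquad\lambda\ge0,\quad t=(t_0,t_1),\quad(\lambda,t)\ne0.$$

**Step 2: clipping is inactive.** Write $|r|=(Er^2)^{1/2}$. The features span a subspace of $L^2$ of dimension at most $K+2$. By Assumption 1, an orthonormal basis of this subspace has bounded fourth moments. Expanding in that basis gives, uniformly over the span,

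$$s_a=N^{1/3}|r|\{1+o_p(1)\},\qquad\max_{i\in I_k}|r_i|=O_p(N^{1/4})|r|,$$

$$\frac1N\sum_{i\in I_k}(1+\|W_i\|^2+\varepsilon_i^2)r_i^2=O_p(1)|r|^2. \tag{S.6}$$

So no feature is clipped on $I_k$.

The eighth moments give $\max_i|e_i|=O_p(N^{1/8})$. They also give $\max_iH_{ii}=O_p(N^{-3/4})$, since $H_{ii}\le O_p(N^{-1})(1+\|W_i\|^2)$. As $N^{-1/24}=o(\eta)$, every feature in $\mathcal C_k$ satisfies

$$\|H\mathbf r\|\le O_p(\eta^{-1/2})|r|,\qquad\mathbf r=(r_i)_{i\in I_k}. \tag{S.7}$$

By (S.6), the centered features in $\mathcal C_k^\circ$ satisfy (S.7) too.

**Step 3: localization.** Uniformly in $(\lambda,t)$,

$$\frac1N\sum_{i\in I_k}(1,W_i^\top)^\top r_i=t+O_p(\varrho_n)\|t\|+O_p(N^{-1/2})\lambda.$$

The sample second moment matrix of $(1,W)$ tends to the identity, so $\|H\mathbf r\|\ge\sqrt N\|t\|/2-O_p(1)\lambda$. Also $|r|\le\lambda+O_p(\sqrt n\varrho_n)\|t\|$. Since $\varrho_n=o(\sqrt\eta)$, inequality (S.7) forces $\|t\|\le O_p\{(N\eta)^{-1/2}\}\lambda$.

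In particular $\lambda>0$, and we rescale to $\lambda=1$. Uniformly over the retained features,

$$\|t\|=O_p\{(N\eta)^{-1/2}\},\qquad|r-u|=o_p(1). \tag{S.8}$$

**Step 4: the statistic.** We have $\sum e_i=0$ and $N^{-1}\sum e_i\tilde F_i=E(\tilde F\varepsilon)+O_p(\varrho_n)$. Also $\sum(e_i-\varepsilon_i)u_i=O_p(1)$, because $u$ is orthogonal to $(1,W)$. Combining these facts with (S.5), (S.6) and (S.8) gives, uniformly over the retained features,

$$\frac1{\sqrt N}\sum e_ir_i=\frac1{\sqrt N}\sum\varepsilon_iu_i+O_p\Big(\frac{\|d\|}{\sqrt\eta}\Big)+o_p(1+\sqrt{D_n}), \tag{S.9}$$

$$\frac1N\sum e_i^2r_i^2=E(\varepsilon^2u^2)+o_p(1)=O_p(1). \tag{S.10}$$

The last line uses $E|\varepsilon u|^{8/3}\lesssim1$. The correction term in (3.2), divided by $\sqrt N$, is $O_p(N^{1/3+1/8-1/2}/\eta)=o_p(1)$.

In part (i), the leading term of (S.9) is $\sqrt N\ell^\top\theta/\sigma+O_p(1)$. By (S.3), its ratio to $\sqrt{D_n}$ is positive and bounded away from zero in probability. The other terms are $o_p(\sqrt{D_n})$. Thus $T_k\to\infty$ in probability for each $k$, while the critical value is at most $z_{\alpha/2}$.

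In part (ii), $\varsigma^2:=\operatorname{Var}(\varepsilon u)=\ell^\top\Omega\ell/\sigma^2$ is bounded away from zero in probability, by (S.3), (S.4) and (4.1). Moreover,

$$\frac{\sqrt N\,E(\varepsilon u)}{\varsigma}=\frac{\sqrt N\,\ell^\top\theta}{\sqrt{\ell^\top\Omega\ell}}\xrightarrow{p}\frac{\sqrt{2(k-1)}}m\Delta.$$

Therefore

$$T_k=\frac{\sqrt{2(k-1)}}m\Delta+\frac1{\varsigma\sqrt N}\sum_{i\in I_k}\{\varepsilon_iu_i-E(\varepsilon u)\}+o_p(1). \tag{S.11}$$

By Lyapunov's theorem, the conditional law of the middle term given the earlier blocks tends to $N(0,1)$ in probability. Successive conditioning in the joint characteristic function shows that these $m-1$ terms are asymptotically independent. Substitution in (3.3) gives the stated limit.

**Step 5: the permutation version.** For a uniform permutation matrix $P$ and fixed $x$, we have $E_P(e^\top Px)^2\le\|e\|^2\|x\|^2/(N-1)$. With (S.5) and (S.8), this gives

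$$N^{-1/2}e^\top P\mathbf r=N^{-1/2}e^\top P\mathbf u+o_p(1)$$

uniformly over $\mathcal C_k^\circ$.

Bolthausen's (1984) theorem gives the following bound for centered $e$ and $x$, with $v=\|e\|^2\|x\|^2/(N-1)$. The Kolmogorov distance between $e^\top Px/\sqrt v$ and $N(0,1)$ is at most a universal constant times $\sum|e_i|^3\sum|x_j|^3/(Nv^{3/2})$. For the centered vector $\mathbf u$, this bound is $O_p(N^{-1/2})$, and $v/N\to1$ in probability.

In part (i) it follows that $p_k\to0$ in probability. In part (ii) it follows that $p_k=\bar\Phi(N^{-1/2}\sum\varepsilon_iu_i)+o_p(1)$. If $\|\Omega-\Psi\|_F\to0$, then (S.4) gives $\varsigma\to1$ in probability, and (S.11) holds again. ∎

### S3 Proofs of the corollaries

Under Assumption 3, put $s=X^\top\beta$ and $M_\beta=\delta-\Lambda(Y\mid Z)e^s$. Generate $T$ as the first time at which $\Lambda(t\mid Z)e^s$ reaches an independent standard exponential variable $E_0$. Then $\delta=\mathbb I(E_0\le\Lambda_C)$ and $M_\beta=\delta-\min(E_0,\Lambda_C)$. Integration over $E_0$ gives

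$$E(M_\beta\mid X,Z,f)=0,\qquad EM_\beta^2=P(\delta=1),\qquad E(\delta M_\beta)=E(\Lambda_Ce^{-\Lambda_C}). \tag{S.12}$$

The likelihood ratio with respect to $\beta=0$ is $\exp\{\delta s-(e^s-1)\Lambda(Y\mid Z)\}$, and its logarithmic derivative in $s$ is $M_\beta$. Under $\beta=0$, the vector $U$ is independent of $(O,Z,f)$. Gaussian integration by parts in $U$ therefore yields

$$E_\beta\{U\chi(O,Z)\}=\Sigma\beta\,E_\beta\{M_\beta\,\chi(O,Z)\} \tag{S.13}$$

for every square-integrable $\chi$.

Put $G=\operatorname{Cov}(f,W)$ and $\iota=E(\varepsilon M_\beta)$, so that $|\iota|\le1$. Then $A=BG$, $F=G^{-1}(f+B^+U)$ and $V=\Pi U$. By (S.13),

$$\Psi=\Pi\Sigma\Pi,\qquad\theta=\iota\,\Pi\Sigma\beta,\qquad d=G^{-1}\{E(f\varepsilon)+\iota B^+\Sigma\beta\}. \tag{S.14}$$

Also $\mu\gtrsim\mu_B$ and $\nu^2\lesssim1+\|\Sigma\|/\mu_B$, so $\varrho_n\to0$. The fourth moment condition on $X$ holds because it holds for the independent summands $Bf$ and $U$.

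**Proof of Corollary 1.** By (S.12), the residual of $\delta$ on $(1,W)$ has covariance $E(\Lambda_Ce^{-\Lambda_C})\gtrsim1$ with $M_\beta$. Its standard deviation thus lies between a positive constant and $1/2$. Hence $E\varepsilon^8\lesssim1$ and $\iota\gtrsim1$. Either hypothesis gives $\|d\|\lesssim1$: the first by (S.14), and the second by $\|d\|\le\nu$. Apply Theorem 2(i), using $\|\Psi\|_F\le\|\Sigma\|_F$. ∎

**Proof of Corollary 2.** Let $L=I-(1-p^{-1/4})\hat{\mathsf P}$, and define $L_0$ in the same way from $\mathsf P$. Both have smallest eigenvalue at least $p^{-1/4}$, and $\|L-L_0\|\lesssim p^{-1/4}$. Hence, uniformly in $x$,

$$\|Lx\|^2\asymp\|L_0x\|^2=p^{-1/2}\|\mathsf Px\|^2+\|(I-\mathsf P)x\|^2.$$

The layer $LX$ has loadings $LB$, error covariance $L\Sigma L$ and coefficient $L^{-1}\beta$. Its factor strength is of order $\sqrt p$, and

$$\|L\Sigma L\|\le\|L\Sigma L\|_F\le\|LB'\|_F^2+\|\Sigma'\|_F\lesssim\sqrt p.$$

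The squared distance from $L\Sigma\beta$ to the column space of $LB$ is

$$\min_c\|L(Bc+B'\gamma+\beta_\perp)\|^2\gtrsim\sqrt p\,\|\gamma\|^2+\|\beta_\perp\|^2.$$

Corollary 1 now applies to $LX$.

For the remark on principal components, the pilot sample covariance differs from $BB^\top+B'B'^\top$ by $O_p(1+p/\sqrt{n_0})$ in operator norm. The Davis–Kahan theorem gives $\|\hat{\mathsf P}-\mathsf P\|=O_p(p^{-1}+n_0^{-1/2})$. ∎

**Proof of Corollary 3.** Here $E(M_0\mid X,Z)=0$, $EM_0^2=P(\delta=1)\gtrsim1$ and $b_n\to0$. So $\varepsilon$ is a multiple of $M_0$ plus a term of $L^2$ norm $O(b_n)$. This gives $\|\theta\|^2\lesssim\|\Psi\|b_n^2$ and $\|d\|\lesssim\nu b_n$. Apply Theorem 2(ii) with $\Delta=0$. ∎

### S4 Proof of Theorem 3

Write $\rho=\rho_n$. The hypotheses imply $\rho\to0$. For $\beta\in\mathcal B_n$, the index $s=U^\top\beta$ is $N(0,\rho^2)$ and independent of $(f,Z,C,B^+U)$.

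**Part (ii).** We have $|M_\beta-M_0|\le E_0|1-e^{-s}|$, which tends to zero in $L^2$. By (S.12), $\varepsilon-M_\beta/\sqrt{\bar\delta}\to0$ in $L^2$ and $E\varepsilon^8\lesssim1$. Then (S.14) gives

$$\Psi=\Pi,\qquad d\to0,\qquad\|\theta\|^2=\bar\delta\rho^2\{1+o(1)\}.$$

For symmetric $L$ with $\|L\|_F=1$, we have $\operatorname{Var}(V^\top LV)\le2$. Hence

$$|\operatorname{tr}\{L(\Omega-\Psi)\}|\le|\operatorname{Cov}(\varepsilon^2,V^\top LV)|+\|\theta\|^2\lesssim1.$$

Thus $\|\Omega-\Psi\|_F\lesssim1$, while $\|\Psi\|_F=\sqrt{p-K}$.

Neither $d$ nor $\varrho_n$ depends on $\beta\in\mathcal B_n$. Choose $\eta\to0$ with $\|d\|^2+\varrho_n^2+n^{-1/24}=o(\eta)$. Theorem 2(ii) applies along every sequence $\beta_n\in\mathcal B_n$, which proves the uniform statement.

**Part (i).** We use a spherical prior and a second moment bound, as is standard in detection problems (see Ingster, Tsybakov and Verzelen, 2010). Let $Q$ keep the law of $(O,Z,f,B^+U)$ under $\mathcal B_n$, and make $\Pi U$ independent of these variables. Then $Q$ has the true covariate law and satisfies (2.1), so $E_Q\psi_n\le\alpha$. Let $\mathcal L_n$ be the average of $dP_\beta^n/dQ^n$ over uniform $\beta\in\mathcal B_n$.

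*Step 1: Hermite expansion.* Let $\mathrm{He}_j$ be the orthonormal Hermite polynomials, and put

$$\omega_j=E_\beta\big[E_\beta\{\mathrm{He}_j(s/\rho)\mid O,Z\}^2\big].$$

The ratio $dP_\beta/dQ$ is the posterior density of $s$ with respect to its prior. Mehler's formula therefore gives

$$E_Q\Big(\frac{dP_\beta}{dQ}\frac{dP_{\beta'}}{dQ}\Big)=1+\sum_{j\ge1}\omega_jt^j,\qquad t=\beta^\top\beta'/\rho^2. \tag{S.15}$$

By (S.13), $E(s\mid O,Z)=\rho^2E(M_\beta\mid O,Z)$. Hence $\omega_1\le\rho^2\bar\delta$.

*Step 2: we show that $\sum_{j\ge1}\omega_j\lesssim\rho^2$.* This also justifies the expansion (S.15). The sum is the $\chi^2$ divergence of the law of $(s,(O,Z))$ from the product of its marginals.

The pair $(O,Z)$ is a function of $E_0e^{-s}$ and $(Z,C)$, and $(Z,C)$ is independent of $(s,E_0)$. Given $s$, the variable $E_0e^{-s}$ has density $q_s(x)=\exp(s-xe^s)$. Use data processing, the Gaussian Poincaré inequality and the bound $(1-y)^2\lesssim e^{y/2}$ for $y\ge0$:

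$$\sum_{j\ge1}\omega_j\le\int_0^\infty\frac{\operatorname{Var}\{q_s(x)\}}{Eq_s(x)}\,dx\lesssim\rho^2\int_0^\infty\frac{E\exp(2s-\frac32xe^s)}{E\exp(s-xe^s)}\,dx.$$

Put $l(x)=E\exp(-xe^s)$, a decreasing function. By Gaussian tilting, the last integrand equals $e^{3\rho^2/2}\,l(\frac32e^{2\rho^2}x)/l(e^{\rho^2}x)$. It therefore suffices to bound $\int_0^\infty l(3x/2)/l(x)\,dx$.

Let $E_x$ denote expectation after reweighting by $\exp(-xe^s)/l(x)$. Set $y(x)=-xl'(x)/l(x)=xE_xe^s$. Integration by parts gives $E_xs=-\rho^2y$, and Jensen's inequality then gives $y\ge xe^{-\rho^2y}$. For $\rho^2\le1/10$, this implies $x\le10e^{y/5}$, that is, $y(x)\ge5\log(x/10)$. Since $5\log(3/2)>2$,

$$\frac{l(3x/2)}{l(x)}=\exp\Big\{-\int_x^{3x/2}\frac{y(v)}v\,dv\Big\}\le\min\{1,(10/x)^2\}.$$

This is integrable, as required.

*Step 3: the second moment.* For independent uniform $\beta$ and $\beta'$, the variable $t$ is distributed as one coordinate of a uniform unit vector in $\mathbb R^{p-K}$. Hence $Ee^{xt}\le e^{x^2/\{2(p-K)\}}$, and $Ee^{xt^2}\to1$ whenever $0\le x=o(p)$. Now $n\rho^2=O(\sqrt p)$. By (S.15), and Hölder's inequality with first exponent arbitrarily close to one,

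$$\limsup E_Q\mathcal L_n^2\le\limsup E\exp(n\omega_1t+cn\rho^2t^2)\le e^{\Delta^2}. \tag{S.16}$$

*Step 4: the envelope.* Use our statistic with $g=M_0$. It satisfies the conditions of part (ii), because $|M_0|\le1+E_0e^{-s}$. Put $\Delta_m=\Delta\sqrt{1-1/m}$. By Theorem 2, $S_n$ tends in law to $N(\Delta_m,1)$ under the mixture. It tends to $N(0,1)$ under $Q$, where $\theta=0$, $\Omega=\Psi$ and $d$ is unchanged.

For $\tau>0$, let $\phi_\tau(x)=\min\{\tau,e^{\Delta_mx-\Delta_m^2/2}\}$, and put $\kappa=e^{\Delta_mz_\alpha-\Delta_m^2/2}$. Then

$$\inf_{\beta\in\mathcal B_n}E_\beta\psi_n\le E_Q(\psi_n\mathcal L_n)\le\kappa\alpha+E_Q\{\phi_\tau(S_n)-\kappa\}_++\big[E_Q\{\mathcal L_n-\phi_\tau(S_n)\}^2\big]^{1/2}.$$

The first two terms together have upper limit at most $\Phi(\Delta_m-z_\alpha)$. By (S.16), the square of the third has upper limit at most

$$e^{\Delta^2}-2E\phi_\tau(\xi+\Delta_m)+E\phi_\tau(\xi)^2,\qquad\xi\sim N(0,1).$$

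This tends to $e^{\Delta^2}-e^{\Delta_m^2}$ as $\tau\to\infty$. Letting $m\to\infty$ completes the proof. ∎

### S5 Proof of Theorem 4

**Part (i), $P\in\mathcal N_K$.** We hide the outcome in the fine structure of $Z$, following the idea of Shah and Peters (2020) and Kim et al. (2022).

Represent the law of $O$ given $Z$ as that of $o(Z,\upsilon)$, with $\upsilon$ uniform and independent of $Z$. Choose a version of the conditional law of $X$ given $(O,Z)$ that satisfies Definition 1 everywhere. Partition the range of $Z$ into $q$ cells of equal probability, and let $j(Z)$ be the cell index.

For fixed $\upsilon_1,\dots,\upsilon_q$, draw $Z$, set $O=o(Z,\upsilon_{j(Z)})$, and draw $X$ from its conditional law given $(O,Z)$. Here $O$ is a function of $Z$, so the resulting law lies in $\mathcal H_K$.

Now average its $n$-fold product over independent uniform $\upsilon_j$. When the $Z_i$ fall in distinct cells, the conditional law of the data given the $Z_i$ is the same as under $P^n$. Hence the power at $P$ is at most $\alpha+\binom n2/q$. Let $q\to\infty$.

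**Part (i), $P\notin\mathcal N_K$.** Encode $(O,Z)$ as a real variable $\Xi$ by a Borel injection. Let $\varphi$ be the characteristic function of $(X,\Xi)$. For an orthogonal projection $L$ whose kernel has dimension $K_1\le K$, put $r=K-K_1+2$ and

$$D(L)=E\big|\det\{\varphi(Lt_i,s_j)\}_{i,j\le r}\big|,$$

where all $t_i\in\mathbb R^p$ and $s_j\in\mathbb R$ are independent standard normal.

We claim that a law lies in $\mathcal N_K$ if and only if $D(L)=0$ for some such $L$. The forward direction is immediate from Definition 1. Conversely, if $D(L)=0$, continuity shows that the function $(t,s)\mapsto\varphi(Lt,s)$ has rank at most $r-1$. By uniqueness of Fourier transforms, the variables $E(e^{it^\top LX}\mid\Xi)$ span a space of dimension at most $r-1$. Trigonometric polynomials are dense in $L^2$, so the operator $\chi\mapsto E\{\chi(LX)\mid\Xi\}$ has rank at most $r-1$. Let $\chi_j(\Xi)$ be a real orthonormal basis of its range. The conditional law of $LX$ is then $\sum_j\chi_j(\Xi)\pi_j$, with $\pi_j(\cdot)=E\{\chi_j(\Xi)\mathbb I(LX\in\cdot)\}$. This proves the claim.

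Define $\hat D$ in the same way from the empirical characteristic function. All matrix entries have modulus at most one, and each has mean absolute error at most $n^{-1/2}$. So $D(L)=0$ implies $E\hat D(L)\le r\cdot r!/\sqrt n$. By Markov's inequality, the test that rejects when

$$\inf_L\hat D(L)>\frac{(K+3)!}{\alpha\sqrt n}$$

has level $\alpha$ over $\mathcal N_K$.

Under $P$, the function $D$ is positive and continuous on a finite union of compact sets, so $\inf_LD(L)>0$. The empirical characteristic function converges almost surely, uniformly on compact sets. Since $\|Lt\|\le\|t\|$, this gives $\sup_L|\hat D(L)-D(L)|\to0$. The power therefore tends to one.

**Part (ii).** At $B=0$, the projection of $X$ onto $\beta_n^\perp$ is independent of $(O,Z)$. This law lies in $\mathcal N_1$, so part (i) gives $E_{0,\beta_n}\psi_n\le\alpha$.

The likelihood ratio of $B$ against $0$ is $\exp\{\sum_i(f_iB^\top X_i-f_i^2\mu_n/2)\}$. Average it over $B$ uniform on the sphere of radius $\sqrt{\mu_n}$ in $\beta_n^\perp$. With $\tilde B$ an independent copy of $B$, the second moment of this average is

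$$E\exp\Big(B^\top\tilde B\sum_if_i^2\Big)\le\exp\Big\{\frac{9n^2\mu_n^2}{2(p-1)}\Big\}\to1.$$

The mixture is thus within $o(1)$ in total variation of the law at $B=0$. The average power is at most $\alpha+o(1)$. ∎
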